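# A NECESSARY AND SUFFICIENT SMALL-GAIN CONDITION WITH TIME-VARYING WEIGHTS FOR COUPLED RETARDED FUNCTIONAL DIFFERENTIAL EQUATIONS AND FUNCTIONAL DIFFERENCE EQUATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the feedback loop of a Retarded Functional Differential Equation (RFDE) and a Functional Difference Equation (FDE) whose gains carry time-varying weights. Karafyllis, Pepe and Jiang gave a small-gain inequality that is sufficient for Weighted Input-to-Output Stability of such a loop. We replace it by a condition that is necessary and sufficient for the stability of all loops with given gains, weights and delay. The condition involves only the loop gain at infinite time and the boundedness of an explicit scalar recursion. It depends on the delay, and it can hold even though the classical inequality fails at every instant. The same condition is exact for uniform stability, with no separate assumption that the weights are bounded. We also find the worst-case asymptotic gain, and the exact condition when the weight of the external input may be chosen freely.

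## 1. Introduction

The systems considered in this paper have the form

$$\dot x_1(t)=f_1(t,d(t),T_{r_1}(t)x_1,u(t),v_1(t)),\qquad Y_1(t)=H_1(t,T_{r_1}(t)x_1)\tag{1.1a}$$

$$\begin{aligned}x_2(t)&=f_2(t,d(t),T_{r_2-\tau(t)}(t-\tau(t))x_2,u(t),v_2(t)),\\ Y_2(t)&=H_2(t,T_{r_2-\tau(t)}(t-\tau(t))x_2)\end{aligned}\tag{1.1b}$$

$$v_1=Y_2,\qquad v_2=Y_1,\qquad Y(t)=H(t,T_{r_1}(t)x_1,T_{r_2}(t)x_2).\tag{1.1c}$$

The disturbance $d$ and the inputs $u,v_1,v_2$ are measurable and locally bounded. They take values in subsets of Euclidean spaces, and the three input sets contain $0$. The output $Y$ lies in a normed space. The initial history $x_{10}=T_{r_1}(t_0)x_1$ is continuous, and $x_{20}=T_{r_2}(t_0)x_2$ is bounded and measurable. We keep the regularity hypotheses (R1-8) of [8], grouped as follows.

**(P1)** $\tau:\Re^+\to(0,+\infty)$ is continuous and $\bar\tau:=\sup\tau\le r_2$.

**(P2)** $H_1,H_2,H$ are continuous, bounded on bounded sets, and zero at the zero state. For some $a_0\in K_\infty$ and $b_0\in K^+$ we have $|f_k(t,d,\phi,u,v)|\le a_0(b_0(t)(\|\phi\|+|u|+|v|))$.

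**(P3)** Both right-hand sides in (1.1b) are measurable in $t$ whenever $x_2,d,u,v_2$ are measurable and locally bounded.

**(P4)** $f_1$ is continuous for fixed $t$, right-continuous in $t$, and jointly continuous for $t$ outside a locally finite set. On bounded sets of $(t,\phi,\psi,u,v)$, uniformly in $d$, it satisfies
$$\langle\phi(0)-\psi(0),f_1(t,d,\phi,u,v)-f_1(t,d,\psi,u,v)\rangle\le L\|\phi-\psi\|^2 .$$

Fix the delay $\tau$, gains $\gamma_1,\gamma_2\in N$, weights $\delta_1,\delta_2\in K^+$ and an index $i\in\{1,2\}$. Put $j=3-i$ and $\Gamma_k(t,s)=\gamma_k(\delta_k(t)s)$. We call (1.1) **admissible** if it satisfies (P1-4) and the next two hypotheses. The dimensions, $r_1,r_2$ and all other functions may vary from system to system.

**(H1)** The open-loop subsystems (1.1a) and (1.1b) are Robustly Forward Complete (Definition 2.1). There are $\sigma\in KL$, $\beta_1,\beta_2,\delta^u\in K^+$ and $\gamma^u\in N$ such that, for $k=1,2$, all their solutions satisfy
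$$|Y_k(t)|\le\sigma(\beta_k(t_0)\|x_{k0}\|,t-t_0)+\sup_{t_0\le s\le t}\Gamma_k(s,|v_k(s)|)+\sup_{t_0\le s\le t}\gamma^u(\delta^u(s)|u(s)|).\tag{1.2}$$

**(H2)** For some $a\in K_\infty$, all solutions of (1.1) satisfy $\|Y(t)\|\le a\big(|Y_i(t)|+\Gamma_i(t,|Y_j(t)|)\big)$.

Conclusions that are uniform in $t_0$ use one further hypothesis.

**(U)** $\beta_1,\beta_2$ are bounded. There are $q\in K^+$ and a non-decreasing $\mu:\Re^+\to\Re^+$ such that the solutions of both subsystems satisfy
$$\beta_k(t)\|T_{r_k}(t)x_k\|\le\mu\Big(t-t_0+\|x_{k0}\|+\sup_{[t_0,t]}|v_k|+\sup_{[t_0,t]}q|u|\Big).\tag{1.3}$$

The main result of Karafyllis, Pepe and Jiang [8, Theorem 3.1] applies to admissible systems that also obey certain growth estimates. It gives Weighted Input-to-Output Stability (WIOS) if $\delta_i$ is bounded and, for some $\rho\in K_\infty$ and $g_k=\gamma_k+\rho\circ\gamma_k$,
$$g_i\big(\delta_i(t)\,g_j(\delta_j(\theta)s)\big)\le s\qquad\text{for all }s\ge0,\ 0\le\theta\le t.\tag{1.4}$$
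It gives the uniform property if, in addition, (U) holds and both $\delta_1$ and $\delta_2$ are bounded.

**Motivation and earlier work:**

Systems (1.1) describe neutral equations and boundary-coupled hyperbolic equations; see [8,13]. Condition (1.4) comes from the abstract theorem of [6], which builds on [5,9]. Later extensions [2,7,11,12] treat networks with gains that do not depend on time; see the surveys [1,4]. For time-invariant gains, small-gain conditions are known to be necessary in a worst-case sense [3,4]. For time-varying operators with linear gains, necessity was studied by Shamma [14] and Khammash [10], where the behaviour at large times is decisive. We know of no exact condition for nonlinear gains with time-varying weights.

Here we determine exactly which data $(\tau,\gamma_1,\delta_1,\gamma_2,\delta_2,i)$ make every admissible system stable. The new feature is that the delay limits the number of passes around the loop in a given time. Stability can therefore depend on whether the weights decay faster than the nonlinear gains amplify. No inequality of type (1.4) detects this.

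Several ideas are borrowed. The upper-limit argument in the sufficiency proof goes back to [5], and its use on bounded families of solutions follows [11]. Condition (G2) below is a time-varying counterpart of the monotone bounded invertibility property [2,12]. Proving necessity by constructing destabilizing subsystems is the strategy of [3,10,14].

Section 2 introduces the comparison equations and the asymptotic loop gain. Section 3 states the main results and their closed-form consequences, Section 4 contains examples, and Section 5 concludes. The two main theorems are proved in the Appendix.

**Notations**

* $\Re^+=[0,+\infty)$ and $s^+=\max\{s,0\}$. The supremum of the empty set is $0$.
* $K^+$ denotes the positive continuous functions on $\Re^+$. As in [6], $N$ denotes the continuous non-decreasing functions on $\Re^+$ that vanish at $0$. The classes $K_\infty$ and $KL$ are the usual ones.
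* $T_r(t)x$ is the history $\theta\mapsto x(t+\theta)$ on $[-r,0]$. Histories carry the supremum norm, and $\|x_0\|=\|x_{10}\|+\|x_{20}\|$.
* $k'=3-k$, $\ \ell_1(t)=t$, $\ \ell_2(t)=t-\tau(t)$, and $y_k=|Y_k|$.
* "By steps" means induction over consecutive intervals of length $\min_{[0,T]}\tau>0$ inside an arbitrary interval $[0,T]$.

## 2. Preliminary Results

By Theorems 2.1 and 2.3 of [8], system (1.1) has unique maximal solutions and the origin is a robust equilibrium point. A solution can cease to exist only if $x_1$ becomes unbounded.

**Definition 2.1** ([6,8]): *A system is Robustly Forward Complete (RFC) if its solutions exist for all $t\ge t_0$ and, for each $R$, the state is bounded uniformly over all $d$ when $t_0$, $t-t_0$, the initial state and the inputs are bounded by $R$. System (1.1) is WIOS with weight $\delta\in K^+$ if it is RFC and there are $\hat\sigma\in KL$, $\beta\in K^+$, $\gamma\in N$ such that all solutions satisfy*
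$$\|Y(t)\|\le\hat\sigma(\beta(t_0)\|x_0\|,t-t_0)+\sup_{t_0\le s\le t}\gamma(\delta(s)|u(s)|).\tag{2.1}$$
*It is uniformly WIOS (UWIOS) if $\beta$ can be taken constant.*

**Lemma 2.2:** *Every admissible system is RFC. Its solutions satisfy, for $t_0\le s\le t$ and $k=1,2$,*
$$y_k(t)\le\sigma(\beta_k(s)\|T_{r_k}(s)x_k\|,t-s)+\sup_{s\le\theta\le\ell_k(t)}\Gamma_k(\theta,y_{k'}(\theta))+\sup_{s\le\theta\le t}\gamma^u(\delta^u(\theta)|u(\theta)|).\tag{2.2}$$

**Proof:** Work on $[0,T]$ with $h=\min_{[0,T]}\tau$, and with initial states and inputs bounded by $R$. Suppose that the state has a bound depending only on $R,T$ up to time $t_1$. On $[t_1,t_1+h]$, the output $Y_2$ involves only values of $x_2$ up to $t_1$, so (P2) bounds it. The RFC property of (1.1a) then bounds $x_1$, and (P2) bounds $Y_1$ and $x_2$. Finitely many steps prove RFC.

For (2.2), apply (1.2) with initial time $s$. When $k=2$, first replace $v_2$ by $0$ after time $\ell_2(t)$. This does not change $Y_2(t)$. ◁

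For a bounded continuous $w:\Re^+\to\Re^+$, consider the **comparison equations**
$$z_k(t)=w(t)+\sup_{0\le s\le\ell_k(t)}\Gamma_k(s,z_{k'}(s)),\qquad t\ge0,\quad k=1,2.\tag{2.3}$$
They have a unique locally bounded solution $(z_1^w,z_2^w)$, computed by steps, with $z_2$ computed before $z_1$ in each step. The same induction gives two further facts:

* Non-negative functions that satisfy (2.3) with "$\le$" are bounded by $z_1^w,z_2^w$.
* $z_k^w\to0$ uniformly on compact intervals when $w$ is a constant tending to $0$.

Note also that $\Gamma_i(t,z_j^w(t))\le z_i^w(t+\bar\tau)$.

For numbers $s,w,T\ge0$ define
$$\Lambda^T(s,w)=\sup\big\{\Gamma_i\big(t,\,w+\Gamma_j(\theta,s+w)\big):\ T\le\theta\le\ell_j(t)\big\},$$
$$\Lambda(s,w)=\inf_{T\ge0,\ w'>w}\Lambda^T(s,w'),\qquad \xi(w)=\sup\{s\ge0:\ s\le\Lambda(s,w)\}.$$
Infinite values are allowed. We call $\Lambda$ the **asymptotic loop gain**. Our conditions are the following.

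**(G1)** $\Lambda(s,0)<s$ for all $s>0$.

**(G2)** For each $w>0$, $\Lambda(s,w)<s$ for all sufficiently large $s$.

**(G3)** $z_i^w$ is bounded for each constant $w>0$.

**(G4)** $z_i^w$ is bounded for each continuous $w\ge0$ with $w(t)\to0$ as $t\to+\infty$.

By comparison, (G3) implies (G4).

**Lemma 2.3:**

*(a) Under (G1) and (G2), $\xi$ is finite and non-decreasing, $\xi(w)\le\Lambda(\xi(w),w)$, and $\xi(w)\to0$ as $w\to0$.*

*(b) Under (G1), $\sup_t z_i^w(t)\to0$ as the constant $w$ tends to $0$.*

*(c) Suppose there is $T$ such that, for each $w>0$, $\Lambda^T(s,w)\le s$ for arbitrarily large $s$. Then (G3) holds.*

**Proof:** (a) Clearly $\Lambda$ is non-decreasing in both arguments. If $(s_n,w_n)\to(s,w)$ and $\varepsilon>0$, then $\Lambda(s_n,w_n)\le\Lambda^T(s,w+\varepsilon)$ for large $n$ and all $T$. Hence $\Lambda$ is upper semicontinuous, and $\{(s,w):s\le\Lambda(s,w)\}$ is closed. All assertions follow from this, (G1) and (G2).

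(b), (c) Let $w\le w'$ be constants and put $\zeta(t)=\Gamma_i(t,z_j^w(t))$. Suppose that
$$\Lambda^T(s,w')\le s,\qquad \zeta\le s\ \text{ on }[0,T+\bar\tau],\qquad w+\Gamma_j(\theta,z_i^w(\theta))\le w'\ \text{ for }\theta\in[0,T].\tag{2.4}$$
We show by steps that $\zeta\le s$ everywhere, so that $z_i^w\le s+w$.

Let $t>T+\bar\tau$, and assume $\zeta\le s$ on $[0,t-h]$, where $h$ is the step length. If $\theta\le\ell_j(t)$, then $\ell_i(\theta)\le t-h$, so $z_i^w(\theta)\le s+w$. Therefore
$$z_j^w(t)\le w'+\max_{T\le\theta\le\ell_j(t)}\Gamma_j(\theta,s+w'),$$
and $\zeta(t)\le\Lambda^T(s,w')\le s$.

For (b), given $s>0$, condition (G1) provides $T$ and $w'>0$ with $\Lambda^T(s,w')<s$. The rest of (2.4) holds for small $w$. For (c), given $w$, we obtain (2.4) by choosing first $w'$ and then $s$ large. ◁

## 3. Stability Results

**Theorem 3.1:** *For given $(\tau,\gamma_1,\delta_1,\gamma_2,\delta_2,i)$ the following statements are equivalent.*

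*(a) Conditions (G1), (G2) and (G3) hold.*

*(b) Every admissible system is WIOS with weight $\delta^u$.*

*(c) Every admissible system that satisfies (U) is UWIOS with weight $\max\{\delta^u,q\}$.*

*(d) Every admissible system with $Y=Y_i$ that satisfies (H1) and (U) with $\sigma(s,t)=se^{-t}$, $\gamma^u(s)=s$ and $\beta_1=\beta_2=\delta^u=q\equiv1$ is WIOS with weight $1$.*

*If they hold, every solution of an admissible system with $\sup\delta^u|u|<+\infty$ satisfies*
$$\limsup_{t\to+\infty}|Y_i(t)|\le w+\xi(w),\qquad w=\gamma^u\big(\sup\delta^u|u|\big).\tag{3.1}$$
*For each $w\ge0$, equality is attained by a solution of some admissible system.*

The weight of the external input is prescribed in Theorem 3.1. If it may be chosen freely, the exact condition is weaker.

**Theorem 3.2:** *For given $(\tau,\gamma_1,\delta_1,\gamma_2,\delta_2,i)$ the following statements are equivalent.*

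*(a) Conditions (G1) and (G4) hold.*

*(b) Every admissible system is WIOS with every weight $\delta\in K^+$ such that $\delta^u(t)/\delta(t)\to0$.*

*(c) Every admissible system is WIOS with some weight.*

*(d) In every admissible system that satisfies (U), $Y(t)\to0$ along every solution with $u\equiv0$.*

**Remark 3.3:**

(a) Necessity refers to the class of admissible systems, in which $r_2$ and $\mu$ are not prescribed. A particular system may be stable when the conditions fail. Statement (d) of Theorem 3.1 shows that knowing the transients to be uniformly exponential does not allow a weaker condition.

(b) For $\delta_1=\delta_2\equiv1$ we have $\Lambda(s,w)=\gamma_i(w+\gamma_j(s+w))$, and (G2) implies (G3) by Lemma 2.3(c). Thus (G3) and the delay matter only for time-varying weights.

(c) The two theorems have different conditions. Take $i=1$, $\delta_k\equiv1$, $\gamma_2(s)=s$ and $\gamma_1(s)=s-\min\{s/2,1\}$. Then (G1) holds and (G2) fails. If $w\le1/2$ after time $T$, and $S\ge2$ bounds $z_1^w,z_2^w$ on $[0,T]$, then $z_1^w\le S$ and $z_2^w\le S+1/2$ by steps. So (G4) holds.

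The first corollary shows that Theorem 3.1 contains Theorem 3.1 of [8].

**Corollary 3.4:** *Suppose that $\delta_i\le M$, and that the inequality in (1.4) holds for all $s\ge0$ and $T\le\theta\le\ell_j(t)$, for some $T\ge0$. Then (G1-3) hold.*

**Proof:** Let $b=\Gamma_j(\theta,s+w)$ and $A=\Gamma_i(t,w+b)$. If $w\le\rho(b)$, then $w+b\le g_j(\delta_j(\theta)(s+w))$, so $A+\rho(A)\le s+w$. Otherwise $b<\rho^{-1}(w)$. Hence
$$\Lambda^T(s,w)\le\max\big\{(\mathrm{id}+\rho)^{-1}(s+w),\ \gamma_i(Mw+M\rho^{-1}(w))\big\}.$$
The right side is continuous. It is less than $s$ when $w=0<s$, and also when $w$ is fixed and $s$ is large. This gives (G1) and (G2), and Lemma 2.3(c) gives (G3). ◁

**Corollary 3.5 (linear gains):** *Let $\gamma_1(s)=\gamma_2(s)=s$. Each statement of Theorems 3.1 and 3.2 holds if and only if $\delta_i$ is bounded and*
$$\kappa:=\lim_{T\to+\infty}\ \sup\{\delta_i(t)\delta_j(\theta):T\le\theta\le\ell_j(t)\}<1 .$$

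**Proof:** If $\delta_i$ is unbounded, then $\Lambda\equiv+\infty$. Also $\Lambda(s,0)\ge\kappa s$ for $s>0$. So (G1) forces both conditions. Conversely, if $\delta_i\le M$ and $\kappa<\kappa_1<1$, then $\Lambda^T(s,w)\le Mw+\kappa_1(s+w)$ for large $T$. This gives (G1) and (G2), and Lemma 2.3(c) gives (G3). ◁

For instance, let $i=1$, $\tau\equiv r$, $\delta_1(t)=e^{-t}$ and $\delta_2(t)=Ce^{t}$. The exact condition is $C<e^r$, whereas (1.4) requires $C<1$.

**Corollary 3.6 (superlinear gains):** *Let $i=1$, $\tau\equiv r$, $\gamma_1(s)=s$, $\gamma_2(s)=s^p$ with $p>1$, and $\delta_2\equiv1$. Let $\delta_1$ be non-increasing. Each statement of Theorems 3.1 and 3.2 holds if and only if*
$$\sum_{n=1}^{\infty}p^{-n}\log\frac1{\delta_1(nr)}=+\infty.\tag{3.2}$$

For these data (1.4) fails at every $t$, because $\delta_1(t)s^p>s$ for large $s$.

**Proof:** Write $D_n=\delta_1(nr)$. Suppose that (3.2) holds. Then $\delta_1(t)\to0$, so $\Lambda\equiv0$ and (G1), (G2) hold. Let $w\ge1$ be constant. By steps, $z_1^w=\max_{m\le n}A_m$ on $[nr,(n+1)r)$, where
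$$A_0=w+D_0w,\qquad A_n=w+D_n(w+A_{n-1}^p)\le\max\{2w,\,4D_nA_{n-1}^p\}.$$
If $A_n>2w$ for all $n>n_0$, then
$$p^{-n}\log A_n\le p^{-n_0}\log A_{n_0}+\sum_{m=n_0+1}^np^{-m}\log(4D_m)\to-\infty,$$
which contradicts $A_n\ge1$. So $A_n\le2w$ for arbitrarily large $n$. This bound persists once $4D_n(2w)^p\le2w$, and (G3) follows.

If (3.2) fails, the series converges. Every solution of (2.3) satisfies $z_1(nr)\ge D_nz_1((n-1)r)^p$ and $z_1(0)\ge w(0)$. If $w(0)$ is large, then $p^{-n}\log z_1(nr)\ge1$ for all $n$. So (G4) and (G3) both fail. ◁

## 4. Illustrating Examples

**Example 4.1:** Consider system (4.19) of [8],
$$\dot x_1(t)=-e^tx_1(t)+bx_2(t-r)+u(t),\qquad x_2(t)=x_1(t)+2x_2(t-r)+u(t),\qquad Y=x_1 .$$
It is shown in [8] to be WIOS if $r>\log2$ and $|b|<1-2e^{-r}$. We show that, for $b\ne0$, **it is WIOS if and only if $r>\log2$**, whatever the size of $b$.

Let $r>\log2$. Choose $\alpha\in(r^{-1}\log2,1)$ and put $\vartheta=2e^{-\alpha r}<1$ and $\tilde x(t)=e^{-\alpha t}x_2(t)$. Take $\tau\equiv r$, $Y_1=x_1(t)$ and $Y_2=\tilde x(t-r)$. The subsystems are
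$$\dot x_1=-e^tx_1+be^{\alpha(t-r)}v_1+u,\qquad \tilde x(t)=\vartheta\tilde x(t-r)+e^{-\alpha t}(v_2(t)+u(t)).$$
Variation of constants gives (H1) with $\gamma_k(s)=s$ and
$$\delta_1(t)=(1+|b|)e^{(\alpha-1)t},\qquad\delta_2(t)=\frac{e^{-\alpha t}}{1-\vartheta},\qquad\delta^u(t)=e^{-\alpha t}.$$
Here $\kappa=0$, so Corollary 3.5 applies.

Now let $r\le\log2$ and use $\alpha=r^{-1}\log2\ge1$ in the definition of $\tilde x$. Take $u\equiv0$, $x_1(t_0)=0$ and $\tilde x\equiv1$ initially, where $|b|e^{-t_0}\le(1-e^{-r})/2$. As long as $|\tilde x|\le2$ up to time $t-r$, we have $|x_1(t)|\le|b|e^{(\alpha-1)t}$, and hence $|\tilde x(t)-\tilde x(t-r)|\le|b|e^{-t}$. By steps, $\tilde x$ stays in $[1/2,3/2]$. Thus $X=\mathrm{sgn}(b)x_1$ satisfies $\dot X\ge e^t(|b|/4-X)$, and $x_1$ does not tend to $0$. ◁

**Example 4.2:** For $p>1$ consider
$$\dot x_1(t)=-x_1(t)+\exp(-e^t)\,x_2(t-r)+u(t),\qquad x_2(t)=|x_1(t)|^p,\qquad Y=x_1 .$$
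With $Y_1=x_1(t)$ and $Y_2=x_2(t-r)$, this system is admissible for the data of Corollary 3.6 with $\delta_1(t)=\exp(-e^t)$. It satisfies (U) with $\delta^u=q\equiv1$. The series (3.2) is $\sum(e^r/p)^n$. Hence the system is UWIOS with weight $1$ whenever $r\ge\log p$.

The threshold is exact for this very system. Let $r<r'<\log p$ and $h=r'-r$. Take $t_0=0$, $u\equiv0$ and positive initial data, and put $A_n=x_1(nr')$. Since $\dot x_1\ge-x_1$, integration over $[nr'-h,nr']$ gives
$$A_n\ge he^{-(p+1)h}\exp(-e^{nr'})A_{n-1}^p .$$
As $\sum(e^{r'}/p)^n$ converges, $A_n\to+\infty$ for large $A_0$. ◁

**Example 4.3:** The growth estimate (1.3) cannot be omitted from Theorem 3.1(c). Let
$$\dot x_1=-x_1+e^t(|v_1|-1)^+,\quad Y=Y_1=\min\{1,|x_1|\},\qquad x_2(t)=0,\quad Y_2=x_2(t-1).$$
Hypothesis (H1) holds with $\sigma(s,t)=se^{1-t}$, $\beta_k=\delta_k\equiv1$, $\gamma_1(s)=s$ and $\gamma_2\equiv0$. Conditions (G1-3) hold for $i=1$. However, $x_{10}=0$ and $x_{20}\equiv2$ give $x_1(t_0+1)\ge e^{t_0}$. So $Y=1$ on $[t_0+1,2t_0+1]$, and the system is not UWIOS. ◁

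## 5. Conclusions

We have found the exact small-gain condition for coupled RFDEs and FDEs with time-varying weights. With a prescribed input weight it is (G1-3), for both the uniform and the non-uniform property. With a free input weight it is (G1) together with (G4). No criterion that uses only the gains, the weights and the delay $\tau$ can apply more widely. The examples show that the conditions can also give the exact stability region of individual systems.

## Appendix

**Proof of Theorems 3.1 and 3.2 (sufficiency):** We treat three implications together:

* Case I: (a)⇒(b) in Theorem 3.1.
* Case II: (a)⇒(c) in Theorem 3.1.
* Case III: (a)⇒(b) in Theorem 3.2.

RFC holds by Lemma 2.2. Let $\delta$ be the weight in the conclusion, and put $\|u\|_\delta=\sup_{t\ge t_0}\delta(t)|u(t)|$. In Cases I and III let $\beta(t)=(1+t)(1+\beta_1(t)+\beta_2(t))$ and $t_*=0$. In Case II let $\beta\equiv1+\sup(\beta_1+\beta_2)$ and $t_*=t_0$.

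Let $\mathcal F(R,V)$ be the family of solutions, with arbitrary $t_0$ and $d$, for which $\beta(t_0)\|x_0\|\le R$ and $\|u\|_\delta\le V$. Extend $y_1,y_2$ by zero to $[0,t_0)$, and put
$$\hat y(t)=\Gamma_i(t,y_j(t)),\qquad \bar y=y_i+\hat y,\qquad \nu(s)=\gamma^u\Big(V\sup_{\theta\ge s}\frac{\delta^u(\theta)}{\delta(\theta)}\Big),\qquad\nu_\infty=\lim_{s\to+\infty}\nu(s).$$
We have $\nu_\infty\le\gamma^u(V)$ in Cases I and II, and $\nu_\infty=0$ in Case III. By (2.2) and comparison, every member of $\mathcal F(R,V)$ satisfies
$$y_k\le z_k^{w_0},\qquad w_0=\sigma(R,0)+\nu(0).\tag{A1}$$
In Steps 1-3, $R$ and $V$ are fixed and all bounds are uniform over $\mathcal F(R,V)$.

*Step 1. For each $s\ge0$ there is a function $\varepsilon_s$, tending to $0$ at infinity, such that for $t\ge t_*+s$ and $k=1,2$,*
$$y_k(t)\le\varepsilon_s(t-t_*)+\nu(s)+\sup_{t_*+s\le\theta\le\ell_k(t)}\Gamma_k(\theta,y_{k'}(\theta)).\tag{A2}$$

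Consider Cases I and III. If $t_0\le s$, then RFC bounds the state at time $s$, and we apply (2.2) from time $s$. If $s<t_0\le t$, we apply (2.2) from time $t_0$. Its first term is then at most
$$\sigma\Big(\frac R{1+t_0},t-t_0\Big)\le\max\Big\{\sigma\Big(R,\frac t2\Big),\ \sigma\Big(\frac R{1+t/2},0\Big)\Big\}.$$
If $t<t_0$, the left side of (A2) is zero.

In Case II, (A1) and (G3) give a constant $Z$ with $y_i\le Z$. The input of subsystem $j$ is $Y_i$. So (1.3) gives, on $[t_0,t_0+s]$,
$$\beta_j(t)\|T_{r_j}(t)x_j\|\le B:=\mu(s+R+Z+V).$$
Estimate (1.2), used with initial time $t$ and zero inputs, shows that
$$y_j(t)\le\sigma(\beta_j(t)\|T_{r_j}(t)x_j\|,0)\le\sigma(B,0)$$
on this interval. Now (1.3) for subsystem $i$ gives $\beta_i(t)\|T_{r_i}(t)x_i\|\le\mu(s+R+\sigma(B,0)+V)$ there. Applying (2.2) from time $t_0+s$ yields (A2).

*Step 2. The function $\bar y$ is bounded.*

In Cases I and II, $\bar y\le2\sup z_i^{w_0}<+\infty$ by (A1) and (G3). In Case III, let $w_1(t)$ be the supremum, over $\mathcal F(R,V)$ and $k=1,2$, of
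$$\Big(y_k(t)-\sup_{0\le\theta\le\ell_k(t)}\Gamma_k(\theta,y_{k'}(\theta))\Big)^+ .$$
Then $w_1\le w_0$. By (A2), $\limsup w_1\le\nu(s)$ for every $s$, so $w_1(t)\to0$. Choose a continuous $w\ge w_1$ that tends to $0$. Comparison and (G4) give $\bar y\le2\sup z_i^w<+\infty$.

*Step 3. We have*
$$\limsup_{h\to+\infty}\sup_{\mathcal F(R,V)}\hat y(t_*+h)\le\xi(\nu_\infty),\qquad\limsup_{h\to+\infty}\sup_{\mathcal F(R,V)}y_i(t_*+h)\le\nu_\infty+\xi(\nu_\infty).\tag{A3}$$

Let $S$ be the first upper limit, which is finite by Step 2. Fix $w>\nu_\infty$ and put $\varepsilon=(w-\nu_\infty)/3$. Choose $s$ so that $\nu(s)\le\nu_\infty+\varepsilon$ and $\hat y(t)\le S+\varepsilon$ for $t\ge t_*+s$. By (A2) with $k=i$, there is $s_1\ge s$ such that $y_i(t)\le S+w$ for $t\ge t_*+s_1$.

Given $T$, apply (A2) with $k=j$ and with $\max\{T,s_1\}$ in place of $s$. For large $t-t_*$ we get
$$y_j(t)\le w+\max_{T\le\theta\le\ell_j(t)}\Gamma_j(\theta,S+w),$$
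and hence $\hat y(t)\le\Lambda^T(S,w)$. Since $T$ and $w>\nu_\infty$ are arbitrary, $S\le\Lambda(S,\nu_\infty)$, and so $S\le\xi(\nu_\infty)$. This proves (A3). In Case I it also proves (3.1).

*Step 4. Construction of the estimate (2.1).*

The supremum of $\bar y$ over $\mathcal F(R,R)$ and all times is finite by Step 2 and non-decreasing in $R$. It tends to $0$ with $R$, by (A1) and Lemma 2.3(b). So it is bounded by $\Phi(R)$ for some $\Phi\in K_\infty$.

Choose $\gamma_a\in K_\infty$ with $\gamma_a(V)\ge\nu_\infty+2\xi(\nu_\infty)$ for all $V$. This is possible by Lemma 2.3(a) in Cases I and II, and because $\xi(0)=0$ in Case III. Put $\gamma_0(V)=\Phi(V)+\gamma_a(2V)$ and
$$\psi(R,h)=\sup\big\{(\bar y(t)-\gamma_0(\|u\|_\delta))^+:\ \beta(t_0)\|x_0\|\le R,\ \|u\|_\delta<+\infty,\ t\ge t_0+h\big\}.$$
Solutions with $\|u\|_\delta\ge R$ contribute zero, so $\psi(R,h)\le\Phi(R)$.

Given $\varepsilon>0$, choose $n$ with $\gamma_a(2^{-n}R)\le\varepsilon$. Each remaining solution satisfies either $\|u\|_\delta\le2^{-n}R$, or $2^{-m-1}R<\|u\|_\delta\le2^{-m}R$ for some $0\le m<n$. Applying (A3) to the finitely many families $\mathcal F(R,2^{-m}R)$, $0\le m\le n$, gives $\psi(R,h)\le2\varepsilon$ for large $h$. Thus $\psi(R,h)\to0$ as $h\to+\infty$.

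Since $\psi$ is non-decreasing in $R$ and non-increasing in $h$, it is bounded by the $KL$ function
$$\sigma_0(R,h)=Re^{-h}+\int_1^2\!\!\int_0^1\psi(\varrho R,(h-\theta)^+)\,d\theta\,d\varrho .$$
By (H2),
$$\|Y(t)\|\le a\big(2\sigma_0(\beta(t_0)\|x_0\|,t-t_0)\big)+a\big(2\gamma_0(\|u\|_\delta)\big).$$
Replacing $u$ by zero after time $t$ gives (2.1). ◁

For necessity we use **chains**. A chain is a sequence $(k_n,t_n,s_n)_{n\ge0}$ with $k_n\in\{1,2\}$ alternating, $s_n\ge0$, and $0\le t_{n-1}\le\ell_{k_n}(t_n)$. By (P1), $t_n\to+\infty$. The **defect** and the **level** of a chain are, respectively,
$$\limsup_{n\to\infty}\big(s_n-\Gamma_{k_n}(t_{n-1},s_{n-1})\big)^+\qquad\text{and}\qquad\limsup_{n\to\infty,\ k_n=i}s_n .$$

**Lemma A.1:**

*(a) If $s\le\Lambda(s,w)$, there is a chain with defect at most $w$ and level $s+w$.*

*(b) Suppose that (G1) holds and that $z_i^w$ is unbounded for some bounded continuous $w\ge0$. Then there is a chain with defect at most $\limsup_{t\to+\infty}w(t)$ and infinite level.*

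**Proof:** (a) Let $w_n=w+1/n$. Choose successively $\theta_n\le\ell_j(\theta_n^*)$, with $\theta_{n+1}\ge\theta_n^*+\bar\tau$, such that
$$\Gamma_i\big(\theta_n^*,w_n+\Gamma_j(\theta_n,s+w_n)\big)\ge s-1/n .$$
The triples $(i,\theta_n,s+w_n)$ and $(j,\theta_n^*,w_n+\Gamma_j(\theta_n,s+w_n))$, taken alternately, form the chain.

(b) Write $z_k=z_k^w$. If $z_j$ were bounded, both $\gamma_i$ and $\delta_i$ would be unbounded. Then $\Lambda\equiv+\infty$, contrary to (G1). So $z_1$ and $z_2$ are both unbounded, and (2.3) shows that both tend to $+\infty$.

For $t\ge\bar\tau$ choose $\pi_k(t)\in[0,\ell_k(t)]$ such that
$$z_k(t)\le w(t)+e^{-t}+\Gamma_k\big(\pi_k(t),z_{k'}(\pi_k(t))\big).\tag{A4}$$
Since $z_{k'}$ is locally bounded, $\pi_k(t)\to+\infty$ as $t\to+\infty$.

For each integer $L\ge\bar\tau$, start at $(i,L)$ and apply the map $(k,t)\mapsto(k',\pi_k(t))$ until the time falls below $\bar\tau$. This takes finitely many moves, by (P1). List the pairs in reverse order as $(k_n^L,t_n^L)$, so that $t_0^L<\bar\tau$ and the last time is $L$.

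Because $\pi_k(t)\to+\infty$, induction on $n$ shows that $t_n^L$ has a bound independent of $L$. In particular, the lengths of the lists tend to infinity. Along a diagonal subsequence, for every $n$, the indices $k_n^L$ are eventually constant, $t_n^L\to t_n$, and $z_{k_n^L}(t_n^L)\to s_n$.

By continuity and (A4), the limit is a chain with
$$s_n\le w(t_n)+e^{-t_n}+\Gamma_{k_n}(t_{n-1},s_{n-1}).$$
Finally $s_n\to+\infty$, because $t_n\to+\infty$ and $z_k(t)\to+\infty$. ◁

**Lemma A.2:** *Let $w\ge0$, and let at most countably many chains with defect at most $w$ be given. There are two admissible systems $\Sigma^0,\Sigma^1$ with $Y=Y_i$ that satisfy (H1) and (U) with $\gamma^u(s)=s$ and $\beta_k=\delta^u=q\equiv1$. For $\Sigma^0$ one can take $\sigma(s,t)=se^{-t}$. For each of the chains:*

* *$\Sigma^0$ has, for every $\varepsilon>0$, a solution with $u\equiv w+\varepsilon$;*
* *$\Sigma^1$ has a solution with $u\equiv w$;*

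*and along these solutions $\limsup_{t\to+\infty}|Y_i(t)|$ is at least the level of the chain.*

**Proof:** Each subsystem will record the largest value allowed by its gain and forget it very slowly.

*Step 1. Time windows.* Number the chains by $m=1,2,\dots$; the index $m$ is suppressed in the notation. Delete initial terms of chain $m$ so that $t_n\ge m+1$ and $s_n\le w+\Gamma_{k_n}(t_{n-1},s_{n-1})+1/m$ throughout.

Choose successively intervals $I_n=[a_n,b_n]\subset[t_n-1,t_n)$ of positive length, so close to $t_n$ that on $I_n$
$$\ell_{k_n}>b_{n-1}\quad(n\ge1),\qquad\Gamma_{k_{n+1}}(\cdot,s_n)\ge\Gamma_{k_{n+1}}(t_n,s_n)-e^{-t_n}.$$
The first requirement can be met because $\ell_{k_n}(t_n)\ge t_{n-1}>b_{n-1}$. A bounded set meets only finitely many of the intervals of all the chains.

Call a family of numbers indexed by $(m,n)$ *null* if each positive number is exceeded only finitely often. The family
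$$\Delta_n=\max_{\theta\in I_{n-1}}\big(s_n-w-\Gamma_{k_n}(\theta,s_{n-1})\big)^+,\qquad n\ge1,$$
is null. Indeed, it is at most $1/m+e^{-m}$, and it tends to $0$ along each chain.

*Step 2. Auxiliary functions.* Choose $0=T_0<T_1<\dots\to+\infty$ so that, in all chains, $a_{n-1}\le T_l$ implies $b_n\le T_{l+1}$. Let $\lambda\in K_\infty$ be piecewise linear with $\lambda(T_l)=\sqrt l$. If $T_{l-1}<a_{n-1}\le T_l$, then $\lambda(b_n)-\lambda(a_{n-1})\le\sqrt{l+1}-\sqrt{l-1}$. Hence
$$E_n=\Delta_n+e^{-a_{n-1}}+\lambda(b_n)-\lambda(a_{n-1})$$
is null. Choose a non-increasing $\eta\in K^+$ that tends to $0$ and satisfies $\eta(b_n)\ge E_n$ for all $(m,n)$.

Put $\hat s_n=s_n-\Delta_n+\lambda(a_{n-1})\ge0$. By local finiteness there is a continuous $Q\ge1$ such that, for all $m$ and all $n\ge1$,
$$Q(t)\big(\ell_{k_n}(t)-b_{n-1}\big)\ge1\ \text{ on }I_n,\qquad(2+\hat s_n)\exp\Big(-\int_{I_{n-1}}Q\Big)\le e^{-a_{n-1}}.\tag{A5}$$

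Let $\Psi(s)=s\exp(\lambda^{-1}(s))$, which is of class $K_\infty$. It satisfies
$$\Psi(\vartheta s)\le\vartheta\Psi(s)\ \ (0\le\vartheta\le1),\qquad\big(\Psi^{-1}(R)-\lambda(h)\big)^+\le Re^{-h}.\tag{A6}$$
For the second inequality, note that $s=\Psi^{-1}(R)>\lambda(h)$ implies $Re^{-h}=s\exp(\lambda^{-1}(s)-h)\ge s$.

*Step 3. The systems.* Let $r=r_1=r_2=2\bar\tau+3$ and
$$\chi(s)=\min\{1,(|s|-1)^+\},\qquad\omega(t,\theta)=\min\{1,\ Q(t)(\ell_2(t)-\theta),\ \theta-t+r\}.$$
The states are $x_k=(c_k,p_k)\in\Re^2$, the inputs are scalar, and there is no disturbance. Write
$$G_k(t)=\Psi\big(\Gamma_k(t,|v_k(t)|)+|u(t)|+\lambda(t)\big),\qquad\chi_1=\chi(e^{-t}c_1(t)),\qquad\chi_2=\chi(e^{r-t}c_2(t-r)),$$
$$M_1(t)=|p_1(t)|,\qquad M_2(t)=\sup_{t-r\le\theta\le\ell_2(t)}\omega(t,\theta)|p_2(\theta)|.$$
For $\iota\in\{0,1\}$, the subsystems of $\Sigma^\iota$ are
$$\dot c_1=c_1,\qquad\dot p_1=\chi_1Q(t)(G_1-p_1)^+,$$
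$$c_2(t)=e^rc_2(t-r),\qquad p_2(t)=\max\{M_2(t),\ \chi_2G_2(t)\},$$
with outputs
$$Y_k(t)=\big(\Psi^{-1}(M_k(t))-\lambda(t)\big)^++\iota\,\chi_k\,\eta(t).$$

All these maps are continuous and bounded on bounded sets, and they vanish at the zero state. The differential equation is Lipschitz in the state on bounded sets. Since $\omega$ is continuous and vanishes at both ends of the window, $M_2$ is continuous in $t$ for every locally bounded $p_2$. If $\phi$ denotes the history argument, then $\chi_k\le e^r\|\phi\|$, and $\chi_k>0$ forces $t\le r+\|\phi\|$. This gives the growth bound in (P2). So (P1-4) hold.

*Step 4. Verification of (H1) and (U).* Consider an open-loop solution and let $R=\|x_{k0}\|$. The function $e^{-t}c_1(t)$ is constant and $e^{-t}c_2(t)$ is $r$-periodic. Therefore
$$|c_k(t)|\le e^{t-t_0+r}R,\qquad\chi_k\le\chi(e^{r-t_0}R)\le e^rR .$$
Moreover, $|p_k(t)|$ and $M_k(t)$ are at most $\max\{R,\sup_{[t_0,t]}G_k\}$. This is immediate for $k=1$ and follows by steps for $k=2$. Since $\lambda$ is increasing, (A6) gives
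$$Y_k(t)\le Re^{-(t-t_0)}+\iota e^rR\,\eta(t-t_0)+\sup_{t_0\le\theta\le t}\Gamma_k(\theta,|v_k(\theta)|)+\sup_{[t_0,t]}|u|.$$
This is (1.2).

If $t_0>r+R$, then $\chi_k\equiv0$ and $|p_k|\le R$. Otherwise $t\le r+R+(t-t_0)$, so $\sup_{[t_0,t]}G_k$ is bounded by a non-decreasing function of $t-t_0+R+\sup|v_k|+\sup|u|$. This proves (1.3), and with it RFC.

*Step 5. The closed loop follows each chain.* Fix a chain, and let $u\equiv w+\varepsilon$, where $\varepsilon>0$ if $\iota=0$ and $\varepsilon=0$ if $\iota=1$. Choose $n_0$ so that $E_n\le\varepsilon/2+\iota\eta(b_n)$ for all $n>n_0$.

Start at $t_0=0$ with $c_k(\theta)=2e^\theta$ and $p_k(\theta)=P>0$ on $[-r,0]$. Then $\chi_1=\chi_2\equiv1$, and $p_1$ is non-decreasing. We have $\omega(t,\theta)=1$ whenever $\bar\tau+1\le t-\theta\le2\bar\tau+2$. It follows by steps that $M_2\ge P$. It also follows that, for $\theta\ge0$,
$$M_2(t)\ge p_2(\theta)\quad\text{whenever}\quad Q(t)(\ell_2(t)-\theta)\ge1.\tag{A7}$$
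Indeed, if $t-\theta\le2\bar\tau+2$, then $\omega(t,\theta)=1$. Otherwise, divide $[\theta,t]$ into pieces with lengths in $[\bar\tau+1,2\bar\tau+2]$ and use $p_2\ge M_2$ at the division points.

We claim that $Y_{k_n}\ge s_n$ on $I_n$ for all $n\ge n_0$. Since $M_k\ge P$, this holds for $n=n_0$ if $P$ is large. Assume it for $n-1$. Then $G_{k_n}\ge\Psi(\hat s_n+\varepsilon)$ on $I_{n-1}$.

If $k_n=2$, then (A5) and (A7) give $M_2\ge p_2(b_{n-1})\ge\Psi(\hat s_n+\varepsilon)$ on $I_n$.

If $k_n=1$, then $\dot p_1\ge Q\,(\Psi(\hat s_n+\varepsilon)-p_1)$ on $I_{n-1}$. So on $I_n$,
$$M_1\ge p_1(b_{n-1})\ge\Big(1-\exp\Big(-\int_{I_{n-1}}Q\Big)\Big)\Psi(\hat s_n+\varepsilon).$$

In both cases, (A5) and (A6) give $\Psi^{-1}(M_{k_n})\ge\hat s_n-e^{-a_{n-1}}+\varepsilon/2$ on $I_n$. Hence, on $I_n$,
$$Y_{k_n}\ge s_n-E_n+\varepsilon/2+\iota\eta(b_n)\ge s_n .$$
This proves the claim and the lemma. ◁

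**Proof of Theorems 3.1 and 3.2 (necessity):** In Theorem 3.1, each of (b) and (c) implies (d). Assume (d), and consider any countable family of chains with defect at most $w$. The system $\Sigma^0$ of Lemma A.2 is WIOS with weight $1$ and some gain $\gamma\in N$. So every level in the family is at most $\gamma(w+\varepsilon)$ for all $\varepsilon>0$, and hence at most $\gamma(w)$. Each of the following cases contradicts this.

* If (G1) fails, Lemma A.1(a) gives a chain with defect $0$ and positive level.
* If (G2) fails, Lemma A.1(a) gives a sequence of chains with defect at most some fixed $w$ and unbounded levels.
* If (G1) holds and (G3) fails, Lemma A.1(b) gives a chain with finite defect and infinite level.

Thus (d) implies (a).

Under (a), Lemmas 2.3(a) and A.1(a) give, for each $w\ge0$, a chain with defect at most $w$ and level $w+\xi(w)$. The corresponding system $\Sigma^1$ attains equality in (3.1).

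In Theorem 3.2, the implications (b)⇒(c)⇒(d) are immediate. If (G1) or (G4) fails, Lemma A.1 gives a chain with defect $0$ and positive, possibly infinite, level. The system $\Sigma^1$ with $w=0$ then violates (d). ◁
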